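\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\eps{\varepsilon}

\begin{document}
\title{Sharp Brunn-Minkowski Inequalities for the Ekeland-Hofer-Zehnder Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it {\bf Abstract:} We strengthen the symplectic Brunn-Minkowski inequality of Artstein-Avidan and Ostrover in two ways. For centrally symmetric convex bodies we prove its logarithmic version. More generally, for bodies invariant under multiplication by $e^{2\pi i/m}$, we show that its $L_p$ version holds exactly when $p\ge 1-\cot^2(\pi/2m)$, and we find all cases of equality. For arbitrary convex bodies we add a dimension-free remainder term, whose constant is optimal for Minkowski sums in every dimension $2n\ge6$.}

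\section{Introduction and Results}

Artstein-Avidan and Ostrover~\cite{AO} discovered that the square root of the Ekeland-Hofer-Zehnder capacity is concave under Minkowski addition, and they proved a corresponding inequality for $p$-sums with $p\ge1$. This paper answers two questions about their theorem: how far below $1$ the exponent can be taken, and how much is gained when the condition for equality fails. We first review the relevant background from convexity and from symplectic geometry.

\subsection{The $L_p$ Brunn-Minkowski inequality}

A convex body is a compact convex set with interior points. We write $\K^{2n}$ for the class of convex bodies in $\R^{2n}$, and $h_K(u)=\max_{x\in K}\langle x,u\rangle$ for the support function of $K$. If $f$ is continuous, positively $1$-homogeneous and positive away from the origin, its Wulff shape is the convex body
\[ [f]=\{x:\ \langle x,u\rangle\le f(u)\ \text{ for all } u\}. \]
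Clearly $h_{[f]}\le f$. Throughout the paper $\lambda\in(0,1)$, and
\[ M_p(a,b)=\big((1-\lambda)a^p+\lambda b^p\big)^{1/p}\quad(p\ne0),\qquad M_0(a,b)=a^{1-\lambda}b^\lambda . \]
The $L_p$ combination of two bodies with the origin in their interiors is
\[ W_p(K,T)=[M_p(h_K,h_T)]. \]
It increases with $p$, and $W_1(K,T)=(1-\lambda)K+\lambda T$. For $p\ge1$ it is a weighted form of Firey's sum $K+_pT$, the body with support function $(h_K^p+h_T^p)^{1/p}$. For $p<1$ the function $M_p(h_K,h_T)$ need not be convex, and lower bounds for the size of $W_p(K,T)$ are both stronger and harder to obtain.

B\"or\"oczky, Lutwak, Yang and Zhang~\cite{BLYZ} conjectured the logarithmic inequality ${\rm Vol}(W_0(K,T))\ge{\rm Vol}(K)^{1-\lambda}{\rm Vol}(T)^\lambda$ for centrally symmetric bodies, and proved it in the plane. Xi and Leng~\cite{XL} showed that any two planar bodies satisfy it after suitable translations. Recent preprints give proofs in all dimensions, for symmetric bodies~\cite{OAI} and for bodies with centroid at the origin~\cite{LSX}, and derive analogues for the first Dirichlet eigenvalue and other functionals~\cite{LLS}.

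\subsection{The Ekeland-Hofer-Zehnder Capacity}

We identify $\R^{2n}$ with $\C^n$, write $J$ for multiplication by $i$, and put $\omega(u,v)=\langle Ju,v\rangle$, where $\langle\cdot,\cdot\rangle$ is the real inner product. A loop is a closed Lipschitz curve. Its action, and its length with respect to $K\in\K^{2n}$, are
\[ \A(z)=\frac12\int\langle Jz,\dot z\rangle\,dt,\qquad L_K(z)=\int h_K(\dot z)\,dt. \]
Neither is affected by translating $z$ or $K$. A closed polygon with successive edge vectors $d_1,\dots,d_N$ has action $\frac12\sum_{i<j}\omega(d_i,d_j)$.

A {\it closed characteristic} of $K$ is a non-constant loop $\gamma$ in $K$ such that $h_K(-J\dot\gamma)=\langle\gamma,-J\dot\gamma\rangle$ almost everywhere. That is, $\gamma$ runs on $\partial K$, and $-J\dot\gamma$ lies in the outer normal cone. Such a loop satisfies $L_K(-J\gamma)=2\A(\gamma)$. On convex bodies the Ekeland-Hofer and Hofer-Zehnder capacities have a common value $c(K)$, the least action of a closed characteristic (see~\cite{HZ}, and~\cite{AO2} for non-smooth bodies). It is monotone, homogeneous of degree two and invariant under symplectomorphisms, and for $n=1$ it is the area. As in~\cite{AO}, a closed characteristic of action $c(K)$ is called a {\it capacity carrier}.

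We use Clarke's dual action principle~\cite{C} in the following form.

\begin{theorem}[{\cite[Proposition 2.1]{AO}}]\label{clarke}
For every $K\in\K^{2n}$ and every loop $z$,
\begin{equation}\label{eq-clarke} 4c(K)\A(z)\le L_K(z)^2, \end{equation}
and equality holds for some loop of positive action.
\end{theorem}

We call such a loop a {\it minimizer} for $K$. The statement in~\cite{AO} is for smooth bodies. It extends to all bodies because the infimum of $L_K^2/4\A$, like $c(K)$, is monotone and homogeneous in $K$, and so continuous. The infimum is attained by the Arzel\`a-Ascoli theorem: along a uniformly convergent sequence of loops with bounded speeds, $\A$ is continuous and $L_K$ is lower semicontinuous.

\subsection{The Symplectic Brunn-Minkowski Inequality}

The main theorem of~\cite{AO} is the inequality
\begin{equation}\label{eq-AO} c(K+_pT)^{\frac p2}\ge c(K)^{\frac p2}+c(T)^{\frac p2},\qquad p\ge1. \end{equation}
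For $p=1$ it is an equality exactly when $K$ and $T$ have homothetic capacity carriers. By homogeneity, (\ref{eq-AO}) is the case $p\ge1$ of
\begin{equation}\label{eq-BMp} c(W_p(K,T))^{\frac12}\ge M_p\big(c(K)^{\frac12},c(T)^{\frac12}\big). \end{equation}

Later work has mostly concerned other invariants. Jin and Lu~\cite{JL} proved (\ref{eq-AO}) for their extended Ekeland-Hofer-Zehnder capacities. Kerman and Liang~\cite{KL} showed that the case $p=1$ fails for all the higher Gutt-Hutchings capacities, and Chen~\cite{Ch} recently obtained inequalities of Brunn-Minkowski type for that sequence. For $c$ itself in dimension greater than two, we know of no earlier version of (\ref{eq-BMp}) with $p<1$, and of no stability estimate for (\ref{eq-AO}).

\subsection{Main Results}

We say that $K$ and $T$ have {\it proportional carriers} if they have capacity carriers $\gamma_K,\gamma_T$ with $\gamma_T=a\gamma_K$ for some $a>0$. Our first result is the logarithmic Brunn-Minkowski inequality for the capacity.

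\begin{theorem}\label{thm-log}
Let $K,T\in\K^{2n}$ satisfy $K=-K$ and $T=-T$. Then
\[ c(W_0(K,T))\ge c(K)^{1-\lambda}c(T)^{\lambda}. \]
Equality holds if and only if $K$ and $T$ have proportional carriers, or have carriers which are parallelograms with parallel sides.
\end{theorem}

For $n=1$ this is the theorem of~\cite{BLYZ}. It belongs to a family of inequalities indexed by the order of the symmetry. For $m\ge2$ let
\[ \K_m^{2n}=\{K\in\K^{2n}:\ e^{2\pi i/m}K=K\},\qquad p_m=1-\cot^2\frac{\pi}{2m}. \]
Every body in $\K_m^{2n}$ has the origin in its interior. The first exponents are $p_2=0$, $p_3=-2$ and $p_4=-2-2\sqrt2$.

\begin{theorem}\label{thm-m}
Let $n\ge1$, $m\ge2$ and $p\in\R$. Inequality (\ref{eq-BMp}) holds for all $K,T\in\K_m^{2n}$ and all $\lambda\in(0,1)$ if and only if $p\ge p_m$. If $p\ge p_m$ and $(m,p)\ne(2,0)$, it is an equality if and only if $K$ and $T$ have proportional carriers.
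\end{theorem}

For $m\ge3$ this appears to be new even for area in the plane. For $m=1$, which means no symmetry, the formula gives $p_1=1$, the exponent of~\cite{AO}. In view of~\cite{XL,LSX} one might hope to lower this exponent by positioning the bodies well. Here the capacity differs from the volume.

\begin{proposition}\label{prop-no}
Let $n\ge2$ and let $B\subset\R^{2n}$ be the unit ball. There is a smooth $T\in\K^{2n}$ such that (\ref{eq-BMp}) fails for every $p<1$, every $\lambda\in(0,1)$, and every pair of translates of $B$ and $T$ with the origin in their interiors.
\end{proposition}

Nevertheless, (\ref{eq-AO}) can be improved with no symmetry assumption. For a non-constant loop $\gamma$, let
\[ r(\gamma,K)=\max\{r>0:\ \text{some translate of } r\gamma \text{ lies in } K\}. \]

\begin{theorem}\label{thm-stab}
Let $p\ge1$, and let $K,T\in\K^{2n}$ have the origin in their interiors. Let $\gamma$ be any capacity carrier of $K+_pT$, and put
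\[ \eta=1-\big(r(\gamma,K)^p+r(\gamma,T)^p\big)^{1/p}. \]
Then $0\le\eta<1$ and
\begin{equation}\label{eq-stab}
c(K+_pT)^{\frac p2}\ge\Big(1-\frac12\eta^2\Big)^{-\frac p2}\Big(c(K)^{\frac p2}+c(T)^{\frac p2}\Big).
\end{equation}
For $p=1$ and each $n\ge3$, the coefficient $\frac12$ of $\eta^2$ cannot be increased.
\end{theorem}

For $p=1$ the position of the origin is irrelevant, and $\eta$ vanishes exactly when both $K$ and $T$ have closed characteristics homothetic to $\gamma$. Thus (\ref{eq-stab}) is a quantitative form of the homothety condition of~\cite{AO}. In the plane, Bonnesen's classical inequality (see~\cite{BLYZ,Os}) gives the coefficient $1$ for $p=1$. We do not determine the best coefficient for $n=2$ or for $p>1$.

We give three applications. Let $\gamma$ be a capacity carrier of $K$ and put $\Lambda=L_T(-J\gamma)$. The isoperimetric inequality of~\cite{AO} states that $\Lambda^2\ge4c(K)c(T)$, and both of our improvements carry over to it. We write $\|\varphi\|_{p,\mu}=(\int\varphi^pd\mu)^{1/p}$ for a positive function on a probability space, and $\|\varphi\|_{0,\mu}=\exp\int\log\varphi\,d\mu$.

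\begin{corollary}\label{cor-iso}
For all $K,T\in\K^{2n}$ and every capacity carrier $\gamma$ of $K$,
\[ \Lambda^2-4c(K)c(T)\ge\frac12\big(\Lambda-2r(\gamma,T)c(K)\big)^2. \]
If $K,T\in\K^{2n}_m$ and $\gamma$ is $m$-symmetric in the sense of Section~\ref{sec-sym}, then
\[ \Big(\frac{c(T)}{c(K)}\Big)^{\frac12}\le\Big\|\frac{h_T(-J\dot\gamma)}{h_K(-J\dot\gamma)}\Big\|_{p_m,\mu_\gamma},\qquad\text{where}\quad d\mu_\gamma=\frac{h_K(-J\dot\gamma)}{2c(K)}\,dt. \]
\end{corollary}

With $1$ in place of $p_m$, the last inequality is that of~\cite{AO}. The next statement is a symplectic counterpart of the (B)-theorem for Gaussian measure~\cite{CFM}.

\begin{corollary}\label{cor-B}
If $K,T\in\K_2^{2n}$, then $t\mapsto\log c(K\cap e^tT)$ is concave on $\R$.
\end{corollary}

The last application concerns uniqueness in Lutwak's $L_p$ Minkowski problem~\cite{Lu}. Here $S_K$ denotes the surface area measure of $K$.

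\begin{corollary}\label{cor-uniq}
Let $m\ge3$ and $p<0$. The map $K\mapsto h_K^{1-p}dS_K$ is injective on the class $\K_m^2$ of planar bodies if and only if $p\ge p_m$.
\end{corollary}

In particular, threefold symmetry gives uniqueness in the centro-affine case $p=-2$.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec-ing} contains the two estimates on which everything rests. The theorems are deduced from them in Section~\ref{sec-proofs}, where we also construct the examples showing sharpness. The corollaries are treated in Section~\ref{sec-cor}, and a technical lemma is left to Section~\ref{sec-lemma}.

\section{The Main Ingredients}\label{sec-ing}

In~\cite{AO}, a minimizer for the sum is substituted into (\ref{eq-clarke}) for each summand. We modify the loop first, in a way that depends on the summand. For general bodies we insert additional edges. For symmetric bodies we rescale the velocity by a variable factor.

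\subsection{Inserting a Polygon}

Let $K\in\K^{2n}$, let $z$ be a loop with $\A(z)=1$, and put
\[ \ell=\tfrac12L_K(z),\qquad r=r(Jz,K). \]
Whenever $\rho>0$ and the loop $x+\rho Jz$ lies in $K$, we have
\begin{equation}\label{eq-gap}
2(\ell-\rho)=\int\big(h_K(\dot z)-\langle x+\rho Jz,\dot z\rangle\big)\,dt\ge0,
\end{equation}
with equality exactly when $x+\rho Jz$ is a closed characteristic of $K$. In particular $r\le\ell$.

\begin{proposition}\label{prop-insert}
With this notation, for every $0\le\tau\le\frac12$,
\begin{equation}\label{eq-insert} \sqrt{1-2\tau^2}\;c(K)^{\frac12}\le(1-\tau)\ell+\tau r. \end{equation}
\end{proposition}

The proof borrows two devices. Curves that cannot be translated into the interior of a body were used in~\cite{BB,AK}, and reversing the order of a family of edges was used in~\cite{HK}.

\begin{proof}
If $r\ge c(K)^{1/2}$, the claim follows from $r\le\ell$. Assume that $r<c(K)^{1/2}$, and choose $x$ so that $x+rJz$ lies in $K$. The unit outer normals of $K$ at points of this loop form a compact set, and its convex hull contains the origin. Otherwise some vector would have negative inner product with all of them, a small translation along it would move the loop into the interior of $K$, and $r$ would not be maximal.

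Hence there are times $t_1\le\dots\le t_N$ and non-zero outer normals $d_j$ at $x+rJz(t_j)$ with $\sum d_j=0$. Let $\zeta$ be the closed polygon with edges $d_1,\dots,d_N$. Then $0<L_K(\zeta)=r\sum\langle Jz(t_j),d_j\rangle$, so after rescaling $\zeta$,
\[ \sum_j\langle Jz(t_j),d_j\rangle=2,\qquad L_K(\zeta)=2r. \]
The polygon with edges $d_N,\dots,d_1$ has the same length and the opposite action. Applying (\ref{eq-clarke}) to it gives $\A(\zeta)\ge-r^2/c(K)\ge-1$.

Parametrize $z$ and $\zeta$ on a common interval, so that $z$ rests at $z(t_j)$ while $\zeta$ runs along $d_j$, and $\zeta$ rests at all other times. The loop $y=(1-\tau)z+\tau\zeta$ satisfies $L_K(y)=2(1-\tau)\ell+2\tau r$. Integration by parts gives
\begin{align*}
\A(y)&=(1-\tau)^2+\tau(1-\tau)\int\langle Jz,\dot\zeta\rangle\,dt+\tau^2\A(\zeta)\\
&\ge(1-\tau)^2+2\tau(1-\tau)-\tau^2=1-2\tau^2.
\end{align*}
Now apply (\ref{eq-clarke}) to $y$.
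\end{proof}

If $z$ is a minimizer, then $\ell=c(K)^{1/2}$, and letting $\tau\to0$ in (\ref{eq-insert}) shows, to first order in $\tau$, that $r\ge\ell$. Together with (\ref{eq-gap}), this recovers the familiar passage from minimizers to carriers with no smoothness assumption.

\begin{corollary}\label{cor-carrier}
If $z$ is a minimizer for $K$ with $\A(z)=1$, then some translate of $c(K)^{1/2}Jz$ lies in $K$, and every such translate is a capacity carrier.
\end{corollary}

\subsection{Reweighting a Symmetric Loop}\label{sec-sym}

Fix $m\ge2$ and set
\[ \alpha=\frac\pi m,\qquad w=e^{2i\alpha},\qquad\kappa=\cos\alpha\in[0,1),\qquad\sigma=m\sin\alpha. \]
Then $p_m=-2\kappa/(1-\kappa)$. A loop $z:\R/m{\mathbb Z}\to\C^n$ is {\it $m$-symmetric} if $z(t+1)=wz(t)$. Every $v\in L^\infty([0,1],\C^n)$ is the velocity on $[0,1]$ of exactly one such loop, namely
\[ z_v(t)=\frac1{w-1}\Big(w\int_0^tv+\int_t^1v\Big),\qquad0\le t\le1. \]
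No closing condition is imposed on $v$, which is why we can reweight it freely. Since $i/(w-1)=e^{-i\alpha}/(2\sin\alpha)$, we find for $K\in\K_m^{2n}$ that
\begin{equation}\label{eq-zv}
\A(z_v)=\frac m{2\sin\alpha}\iint_{s<t}\langle e^{i\alpha}v(s),v(t)\rangle\,ds\,dt,\qquad L_K(z_v)=m\int_0^1h_K(v)\,dt.
\end{equation}
If $\gamma$ is $m$-symmetric and $x+\gamma$ lies in $K\in\K_m^{2n}$, then so do the loops $w^jx+\gamma$, and hence their average $\gamma$. By Corollary~\ref{cor-carrier},
\begin{equation}\label{eq-symcar}
\text{if $z_v$ is a minimizer for $K$, a positive multiple of $Jz_v$ is a carrier.}
\end{equation}

For the rest of this section $W=[f]$ is a Wulff shape with $f(wu)=f(u)$, so that $W\in\K_m^{2n}$. The following lemma is proved in Section~\ref{sec-lemma}. Its first part is due to Akopyan and Karasev~\cite{AK}, and its second part deals with the non-convexity of $f$.

\begin{lemma}\label{tech}
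{\rm(a)} The body $W$ has an $m$-symmetric capacity carrier.

{\rm(b)} Every $v\in L^\infty([0,1],\C^n)$ is a sum $v_0+\dots+v_{2n}$ of bounded measurable functions with $f(v_j)=h_W(v_j)$ and $\sum_jf(v_j)=h_W(v)$.
\end{lemma}

Let $\gamma$ be any $m$-symmetric carrier of $W$. Let $z_v$ be the positive multiple of $-J\gamma$ for which $\int_0^1h_W(v)\,dt=1$. It is a minimizer for $W$. Take any decomposition of $v$ as in (b), and define a measure $\nu$ on $X=[0,1]\times S^{2n-1}$ by
\[ \int_Xg\,d\nu=\sum_j\int_0^1g\Big(t,\frac{v_j(t)}{|v_j(t)|}\Big)|v_j(t)|\,dt, \]
where terms with $v_j(t)=0$ are omitted. We regard functions on the sphere as functions on $X$. Then $f=h_W$ holds $\nu$-almost everywhere, and $d\mu=f\,d\nu$ is a probability measure.

Pairs of points of $X$ with the same time coordinate form a $\nu\times\nu$-null set. Off this set, define a symmetric kernel by
\[ k\big((s,u),(t,u')\big)=\langle e^{i\alpha}u,u'\rangle\qquad\text{for }s<t. \]
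For bounded Borel functions put
\[ Q(g_1,g_2)=\iint k(x,y)g_1(x)g_2(y)\,d\nu(x)\,d\nu(y),\qquad Q(g)=Q(g,g). \]
Given $g\ge0$, consider the $m$-symmetric loop with velocity $\sum_jg(t,v_j/|v_j|)v_j$. By (\ref{eq-zv}) its action is $mQ(g)/(4\sin\alpha)$, and by subadditivity its length with respect to $K\in\K_m^{2n}$ is at most $m\int gh_K\,d\nu$. So Theorem~\ref{clarke} and the minimality of $z_v$ give
\begin{equation}\label{eq-test}
c(K)\,Q(g)\le\sigma\Big(\int gh_K\,d\nu\Big)^2\quad(g\ge0),\qquad\qquad c(W)\,Q(1)=\sigma.
\end{equation}

The key point is that minimality confines the kernel to the same interval as for a convex curve in the plane.

\begin{lemma}\label{pinch}
For every bounded Borel function $\psi$ on $X$,
\begin{equation}\label{eq-var}
Q(1,\psi)=Q(1)\int\psi\,d\mu,\qquad Q(\psi)\le Q(1)\Big(\int\psi\,d\mu\Big)^2.
\end{equation}
Moreover, $\kappa\le k\le1$ holds $\nu\times\nu$-almost everywhere.
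\end{lemma}

\begin{proof}
By (\ref{eq-test}) with $K=W$, the quadratic form $D(g)=Q(1)(\int g\,d\mu)^2-Q(g)$ is non-negative for $g\ge0$, and $D(1)=0$. Thus
\[ 0\le D(1+\eps\psi)=2\eps D(1,\psi)+\eps^2D(\psi) \]
for all small $\eps$ of either sign. This gives (\ref{eq-var}).

The bound $k\le1$ is clear. For the lower bound we move mass between two points, much as in the argument of Motzkin and Straus~\cite{MS}. Let $x=(s,u)$ and $y=(t,u')$ lie in the support of $\nu$, with $s\ne t$. Let $U,U'$ be small neighbourhoods of $x,y$, and put $\psi={\bf 1}_U/\mu(U)-{\bf 1}_{U'}/\mu(U')$. By (\ref{eq-var}), $Q(\psi)\le0$.

As the neighbourhoods shrink, $\nu(U)/\mu(U)$ tends to $a=1/f(u)$ and $\nu(U')/\mu(U')$ tends to $b=1/f(u')$. The kernel tends uniformly to $k(x,y)$ on $U\times U'$. It tends uniformly to $\kappa$ on $U\times U$ and on $U'\times U'$, because $\langle e^{i\alpha}u,u\rangle=\kappa$ for unit vectors $u$. In the limit,
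\[ \kappa(a^2+b^2)-2ab\,k(x,y)\le0. \]
Since $\kappa\ge0$, it follows that $k(x,y)\ge\kappa$.
\end{proof}

\begin{proposition}\label{prop-mink}
Let $K\in\K_m^{2n}$, $\varphi=h_K/f$ and $p\ge p_m$. Then
\begin{equation}\label{eq-mink} \big(c(K)/c(W)\big)^{\frac12}\le\|\varphi\|_{p,\mu}. \end{equation}
If equality holds, then at least one of the following is true.
\begin{enumerate}
\item[\rm(E1)] A positive multiple of $\gamma$ is a capacity carrier of $K$.
\item[\rm(E2)] $(m,p)=(2,0)$, and there are unit vectors $u,u'$ with
\[ 4f(u)f(u')\le c(W)\,\omega(u,u'),\qquad\varphi(u)\varphi(u')=c(K)/c(W). \]
\end{enumerate}
\end{proposition}

The inequality $Q(g)\ge Q(1)$ in the proof is of reverse hypercontractive type (compare~\cite{Bo}). Its infinitesimal form is a case of Hopf's eigenvalue bound for positive kernels~\cite{Ho}, whose constant here is $(1-\kappa)/(1+\kappa)=1/(1-p_m)$. For volume, the link between such spectral bounds and $L_p$ inequalities was developed in~\cite{KM}. The argument below does not depend on these results.

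\begin{proof}
Since $\|\varphi\|_{p,\mu}$ is non-decreasing in $p$, it suffices to prove (\ref{eq-mink}) for $p=p_m$. Rescale $K$ so that $\|\varphi\|_{p,\mu}=1$, and put
\[ g=\varphi^{p-1},\qquad q=\frac{2\kappa}{1+\kappa}. \]
Then $(p-1)q=p$ and $\int gh_K\,d\nu=\int\varphi^p\,d\mu=1$. By (\ref{eq-test}),
\begin{equation}\label{eq-red} c(K)\,Q(g)\le c(W)\,Q(1), \end{equation}
so we need to show that $Q(g)\ge Q(1)$.

We join $1$ to $g$ by a path $g_\tau$, $0\le\tau\le1$. If $q>0$, let $\psi_0=(g^q-1)/q$ and $g_\tau=(1+q\tau\psi_0)^{1/q}$. If $q=0$, let $\psi_0=\log g$ and $g_\tau=e^{\tau\psi_0}$. In both cases $\int\psi_0\,d\mu=0$, the functions $g_\tau$ are uniformly bounded above and away from zero, and
\[ \partial_\tau g_\tau=\psi_\tau g_\tau,\qquad\partial_\tau^2g_\tau=(1-q)\psi_\tau^2g_\tau,\qquad\text{where}\quad\psi_\tau=\frac{\psi_0}{1+q\tau\psi_0}. \]
Let $F(\tau)=Q(g_\tau)$. By (\ref{eq-var}), $F'(0)=2Q(1,\psi_0)=0$. Write
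\[ d\nu_\tau=g_\tau\,d\nu,\qquad S=\psi_\tau(x)+\psi_\tau(y),\qquad\Delta=\psi_\tau(x)-\psi_\tau(y). \]
Using $(1+\kappa)(1-q)=1-\kappa$, we compute
\begin{align}
(1+\kappa)F''(\tau)&=\iint k\Big[2(1+\kappa)\psi_\tau(x)\psi_\tau(y)+(1-\kappa)\big(\psi_\tau(x)^2+\psi_\tau(y)^2\big)\Big]d\nu_\tau\,d\nu_\tau\notag\\
&=\iint k\,(S^2-\kappa\Delta^2)\,d\nu_\tau\,d\nu_\tau\notag\\
&=\iint\Big[(k-\kappa)S^2+\kappa(1-k)\Delta^2\Big]d\nu_\tau\,d\nu_\tau+4\kappa\Big(\int\psi_\tau\,d\nu_\tau\Big)^2.\label{eq-sos}
\end{align}
By Lemma~\ref{pinch}, each term in the last line is non-negative. Hence $F(1)\ge F(0)$, and (\ref{eq-mink}) is proved.

Now suppose that equality holds in (\ref{eq-mink}) for some $p\ge p_m$. If $\varphi$ equals a constant $a$ almost everywhere, then $a^2=c(K)/c(W)$ and $L_K(z_v)\le ma$. Since $\A(z_v)=m^2/(4c(W))$, the loop $z_v$ is a minimizer for $K$, and (E1) follows from (\ref{eq-symcar}).

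Assume therefore that $\varphi$ is not almost everywhere constant. Then $\|\varphi\|_{p,\mu}$ is strictly increasing in $p$, so $p=p_m$. With the normalization above, $c(K)=c(W)$, and (\ref{eq-red}) forces $F(1)=F(0)$. Thus $F''$ vanishes identically, and so does each term in (\ref{eq-sos}).

Suppose $m\ge3$, so that $0<\kappa<1$ and $q>0$. The numbers $k-\kappa$ and $1-k$ cannot both vanish, so $S\Delta=0$ almost everywhere. Hence $|\psi_\tau|$ is almost everywhere constant for each $\tau$. The non-constant function $\psi_0$ therefore takes two values $\pm\delta$, each on a set of positive measure. But then $|\psi_1|$ takes the two different values $\delta/(1\pm q\delta)$, a contradiction.

So $m=2$, $\kappa=0$, $\sigma=2$ and $\psi_0=-\log\varphi$. Moreover $\psi_0(x)=-\psi_0(y)$ for almost every pair with $k(x,y)\ne0$. For these pairs the function $\chi=\psi_0^2-\int\psi_0^2\,d\mu$ satisfies $\chi(x)=\chi(y)$. By (\ref{eq-var}),
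\[ 0\ge Q(\chi)=Q(1,\chi^2)=Q(1)\int\chi^2\,d\mu. \]
Hence $|\psi_0|$ is almost everywhere a constant $\delta>0$. The sets $E_\pm=\{\psi_0=\pm\delta\}$ have $\mu$-measure $\frac12$ each, and $k=0$ almost everywhere on $E_+\times E_+$ and on $E_-\times E_-$. Consequently
\[ \iint_{E_+\times E_-}\frac{k(x,y)}{f(x)f(y)}\,d\mu(x)\,d\mu(y)=\frac{Q(1)}2=\frac1{c(W)}. \]
The domain has measure $\frac14$, so the integrand is at least $4/c(W)$ at some pair of points. Let $u$ be the direction of the earlier point and $u'$ that of the later one. At this pair $k=\omega(u,u')$ and $\varphi(u)\varphi(u')=1$. This is (E2), a statement unaffected by our rescaling of $K$.
\end{proof}

\section{Proof of the Main Results}\label{sec-proofs}

\subsection{The Inequalities and the Cases of Equality}

The assertions about sharpness are postponed to Section~\ref{sec-sharp}.

\begin{proof}[{\bf Proof of Theorems~\ref{thm-log} and~\ref{thm-m}}]
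Let $K,T\in\K_m^{2n}$ and $p\ge p_m$. Put $f=M_p(h_K,h_T)$ and $W=[f]$, and take $\gamma$ and $\mu$ as in Section~\ref{sec-sym}. We pass from Proposition~\ref{prop-mink} to (\ref{eq-BMp}) in the standard way (see~\cite{BLYZ}). The functions $\varphi_K=h_K/f$ and $\varphi_T=h_T/f$ satisfy $M_p(\varphi_K,\varphi_T)=1$ identically. Therefore
\[ \frac{M_p\big(c(K)^{1/2},c(T)^{1/2}\big)}{c(W)^{1/2}}\le M_p\big(\|\varphi_K\|_{p,\mu},\|\varphi_T\|_{p,\mu}\big)=\|M_p(\varphi_K,\varphi_T)\|_{p,\mu}=1, \]
which is (\ref{eq-BMp}).

For the equality cases we need an observation about parallelograms. Let $K=-K$ and $\omega(u,u')>0$. The parallelogram $z$ with edges $su,tu',-su,-tu'$, where $s,t>0$, satisfies
\begin{equation}\label{eq-par}
\frac{L_K(z)^2}{4\A(z)}=\frac{\big(sh_K(u)+th_K(u')\big)^2}{st\,\omega(u,u')}\ge\frac{4h_K(u)h_K(u')}{\omega(u,u')},
\end{equation}
with equality for a suitable ratio $s/t$. So the right hand side is at least $c(K)$. By Corollary~\ref{cor-carrier}, it equals $c(K)$ if and only if $K$ has a carrier which is a parallelogram with sides parallel to $Ju$ and $Ju'$.

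Suppose that equality holds in (\ref{eq-BMp}). Then it holds in (\ref{eq-mink}) for both bodies. If both satisfy (E1), they have proportional carriers. Otherwise $(m,p)=(2,0)$, and one of them, say $K$, satisfies (E2). From $\varphi_K^{1-\lambda}\varphi_T^\lambda=1$ and $c(W)=c(K)^{1-\lambda}c(T)^\lambda$ we also get $\varphi_T(u)\varphi_T(u')=c(T)/c(W)$. Hence
\begin{equation}\label{eq-both}
4h_K(u)h_K(u')\le c(K)\,\omega(u,u'),\qquad4h_T(u)h_T(u')\le c(T)\,\omega(u,u').
\end{equation}
By the observation, $K$ and $T$ have carriers which are parallelograms with parallel sides.

Conversely, let $(m,p)=(2,0)$ and suppose that such carriers exist. Then (\ref{eq-both}) holds for some unit vectors $u,u'$. Applying (\ref{eq-par}) to $W$ gives
\[ c(W)\le\frac{4f(u)f(u')}{\omega(u,u')}\le c(K)^{1-\lambda}c(T)^\lambda, \]
so equality holds.

Finally, for any $m$ and $p\ge p_m$, suppose that $\gamma_K$ and $a\gamma_K$ are carriers of $K$ and $T$. Then $c(T)=a^2c(K)$, and $z=-J\gamma_K$ satisfies $h_T(\dot z)=a\langle\gamma_K,\dot z\rangle=ah_K(\dot z)$. Thus $L_W(z)\le2M_p(1,a)c(K)$, while $\A(z)=c(K)$. By (\ref{eq-clarke}), $c(W)^{1/2}\le M_p(1,a)c(K)^{1/2}$, and again equality holds in (\ref{eq-BMp}).
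\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-stab}}]
Rescale $K$, $T$ and $\gamma$ by a common factor so that $c(K+_pT)=1$. This does not change $\eta$. The loop $z=-J\gamma$ then has $\A(z)=1$ and $L_{K+_pT}(z)=2$. Put $\ell_K=\frac12L_K(z)$ and $r_K=r(\gamma,K)$, and likewise for $T$. Writing $|\cdot|_p$ for the $\ell_p$ norm on $\R^2$, we have
\[ |(r_K,r_T)|_p\le|(\ell_K,\ell_T)|_p\le\frac12\int\big|\big(h_K(\dot z),h_T(\dot z)\big)\big|_p\,dt=1. \]
So $0\le\eta<1$. Proposition~\ref{prop-insert} for $K$ and for $T$, together with the triangle inequality, gives
\[ \sqrt{1-2\tau^2}\;\big|\big(c(K)^{\frac12},c(T)^{\frac12}\big)\big|_p\le(1-\tau)+\tau(1-\eta)=1-\tau\eta. \]
The choice $\tau=\eta/2$ yields (\ref{eq-stab}).
\end{proof}

For $p=1$ we have $\eta=(\ell_K-r_K)+(\ell_T-r_T)$. So the description of the case $\eta=0$ given in the introduction follows from (\ref{eq-gap}).

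\subsection{Sharpness}\label{sec-sharp}

To raise the dimension of an example we use the well-known formula
\begin{equation}\label{eq-prod} c(K\times K')=\min\{c(K),c(K')\},\qquad K\subset\C^{n},\ K'\subset\C^{n'}. \end{equation}
It follows from Theorem~\ref{clarke}, since the length and the action of a loop $(z,z')$ are the sums of those of its components.

\medskip
\noindent{\bf The exponent in Theorem~\ref{thm-m}.} Keep $\alpha$ and $\kappa$ as above. For $a,b>0$ with $b>\kappa a$ and $a>\kappa b$, consider the $2m$-gon
\[ P(a,b)=\{x\in\C:\ \langle x,e^{ij\alpha}\rangle\le a\text{ for even }j,\ \ \langle x,e^{ij\alpha}\rangle\le b\text{ for odd }j\}. \]
It belongs to $\K_m^2$. Its even and odd sides have lengths
\begin{equation}\label{eq-sides} \frac{2(b-\kappa a)}{\sin\alpha}\qquad\text{and}\qquad\frac{2(a-\kappa b)}{\sin\alpha}, \end{equation}
so its area is $m\big(2ab-\kappa(a^2+b^2)\big)/\sin\alpha$. Let $c_0$ be the area of $P(1,1)$, and take $K=P(e^\eps,e^{-\eps})$, $T=P(e^{-\eps},e^\eps)$ and $\lambda=\frac12$. Then
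\[ c(K)=c(T)=c_0\,\frac{1-\kappa\cosh2\eps}{1-\kappa}=c_0\big(1+p_m\eps^2+O(\eps^4)\big). \]
On the other hand, $W_p(K,T)\subset M_p(e^\eps,e^{-\eps})P(1,1)$, and so
\[ c(W_p(K,T))\le c_0\big(1+p\eps^2+O(\eps^4)\big). \]
If $p<p_m$, then (\ref{eq-BMp}) fails for small $\eps$. For $n\ge2$, multiply both bodies by a large centred ball $B'\subset\C^{n-1}$, and use (\ref{eq-prod}) and the inclusion $W_p(K\times B',T\times B')\subset W_p(K,T)\times B'$. \hfill$\square$

\medskip
\noindent{\bf The constant in Theorem~\ref{thm-stab}.} We use a theorem of Haim-Kislev~\cite[Theorem 1.5]{HK}, which in our terms states that every convex polytope in $\K^{2n}$ has a minimizer which is a polygon whose edges are positive multiples of pairwise distinct outer facet normals.

Fix $\xi>2$. Let $\Omega$ be the antisymmetric circulant $8\times8$ matrix with
\[ \Omega_{j,j+1}=\xi,\qquad\Omega_{j,j+2}=-1,\qquad\Omega_{j,j+3}=\Omega_{j,j+4}=0, \]
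where indices are taken modulo $8$. Its eigenvalues are $2i\sin\theta\,(\xi-2\cos\theta)$ for $\theta=0,\frac\pi4,\dots,\frac{7\pi}4$, and they vanish only for $\theta=0,\pi$. So $\Omega$ induces a symplectic form on a six-dimensional quotient of $\R^8$. In other words, there are vectors $u_0,\dots,u_7$ spanning $\R^6$, with $\omega(u_i,u_j)=\Omega_{ij}$, whose linear relations are generated by
\[ u_0+u_2+u_4+u_6=0,\qquad u_1+u_3+u_5+u_7=0. \]
For $a,b>0$ let
\[ \Pi(a,b)=\{x\in\R^6:\ \langle x,u_j\rangle\le a\text{ for even }j,\ \ \langle x,u_j\rangle\le b\text{ for odd }j\}. \]
This polytope equals $a\Sigma_0+b\Sigma_1$ for two fixed tetrahedra in complementary subspaces. Hence it has eight facets, and $\Pi(a,b)+\Pi(a',b')=\Pi(a+a',b+b')$.

Since it must close up, a polygon as in Haim-Kislev's theorem has edges $su_j$ for even $j$ and $tu_j$ for odd $j$, in some order $\prec$, with $s,t\ge0$. Its length is $4(as+bt)$. Let $N_0$ and $N_1$ be the numbers of even and of odd $j$ with $j\prec j+2$. Both lie in $\{1,2,3\}$, and we put $N=\min\{N_0,N_1\}$.

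The pairs $\{j,j+2\}$ contribute $(4-2N_0)s^2+(4-2N_1)t^2$ to $2\A$. For each $j$, the pairs $\{j,j+1\}$ and $\{j+1,j+2\}$ together contribute $2\xi st$ if $j\prec j+1\prec j+2$, and at most $0$ otherwise. Summing over even $j$, or over odd $j$, shows that the pairs of neighbours contribute at most $2N\xi st$ in total. Thus
\[ \A\le(2-N)(s^2+t^2)+N\xi st. \]
This bound is affine in $N$, so it is largest at $N=1$ or $N=3$. With $s=x+y$ and $t=x-y$, where $|y|\le x$, these two values are
\[ A_1=(\xi+2)x^2-(\xi-2)y^2,\qquad A_3=(3\xi-2)x^2-(3\xi+2)y^2. \]
The order $0\prec1\prec\dots\prec7$ has action exactly $A_3$.

For $(a,b)=(1+\eps,1-\eps)$ the length is $L=8(x+\eps y)$. Therefore
\[ \frac{L^2}{4A_1}\ge\frac{16(1-|\eps|)^2}{\xi+2},\qquad\min_{A_3>0}\frac{L^2}{4A_3}=16\Big(\frac1{3\xi-2}-\frac{\eps^2}{3\xi+2}\Big), \]
the minimum being attained at $y/x=-\eps(3\xi-2)/(3\xi+2)$. Since $3\xi-2>\xi+2$, the second value is the smaller one for small $|\eps|$. It is then the capacity of $\Pi(1+\eps,1-\eps)$.

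Take $K=\Pi(1+\eps,1-\eps)$ and $T=\Pi(1-\eps,1+\eps)$ with $\eps>0$ small, so that $K+T=\Pi(2,2)$. The minimizer with $s=t$ gives a carrier $\gamma$ of $K+T$ which meets all eight facets. If $x_0+r\gamma$ lies in $K$, then $\langle x_0,u_j\rangle+2r\le1-\eps$ for odd $j$, and summation gives $2r\le1-\eps$. Since $\frac{1-\eps}2(K+T)\subset K$, we get $r(\gamma,K)=\frac{1-\eps}2$. The same holds for $T$. Hence $\eta=\eps$, and
\[ \big(c(K)^{\frac12}+c(T)^{\frac12}\big)^2=\Big(1-\frac{3\xi-2}{3\xi+2}\,\eta^2\Big)c(K+T). \]
The coefficient of $\eta^2$ tends to $\frac12$ as $\xi\to2$, which settles the case $n=3$. For $n>3$, multiply $K$ and $T$ by a large ball, and use (\ref{eq-prod}) and the carrier $(\gamma,0)$. \hfill$\square$

\begin{proof}[{\bf Proof of Proposition~\ref{prop-no}}]
Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and let $e_0=(e_1+e_2)/\sqrt2$. The loops $z_j(t)=e^{it}e_j$, $0\le j\le n$, have action $\pi$ and trace pairwise disjoint circles $C_j$. Choose a smooth compactly supported Hamiltonian which vanishes near $C_1,\dots,C_n$, and which near $C_0$ is the linear function with Hamiltonian vector field $e_0$. Let $T$ be the image of $B$ under its flow at a small time $\eps>0$. Then $T$ is smooth and convex, $c(T)=c(B)=\pi$, and
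\[ h_T=1\ \text{ on }C_1,\dots,C_n,\qquad h_T(u)=1+\eps\langle e_0,u\rangle\ \text{ on }C_0. \]
Let $B'=B+x$ and $T'=T+y$ have the origin in their interiors. Then $L_{B'}(z_j)=L_{T'}(z_j)=2\pi$ for all $j$. If $h_{B'}$ and $h_{T'}$ agree on $C_1,\dots,C_n$, then $x=y$, and they do not agree on $C_0$. So they differ somewhere on some $C_j$. For $p<1$ and $a\ne b$ we have $M_p(a,b)<M_1(a,b)$. Hence $W=W_p(B',T')$ satisfies $L_W(z_j)<2\pi$, and (\ref{eq-clarke}) gives $c(W)<\pi$.
\end{proof}

\section{Corollaries of the Main Theorems}\label{sec-cor}

\begin{proof}[{\bf Proof of Corollary~\ref{cor-iso}}]
Apply Proposition~\ref{prop-insert} to the body $T$ and the loop $z=-c(K)^{-1/2}J\gamma$. Here $\ell=\frac12\Lambda c(K)^{-1/2}$ and $r=r(\gamma,T)c(K)^{1/2}$. With $\tau=(\ell-r)/(2\ell)$, inequality (\ref{eq-insert}) becomes
\[ c(T)\le\ell^2-\tfrac12(\ell-r)^2. \]
Multiplying by $4c(K)$ gives the first assertion. The second is Proposition~\ref{prop-mink} for the body $T$, with $f=h_K$ and the trivial decomposition $v_0=v$.
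\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor-B}}]
Put $K_t=K\cap e^tT$. The function $h_{K_s}^{1-\lambda}h_{K_t}^\lambda$ is bounded above both by $h_K$ and by $e^{(1-\lambda)s+\lambda t}h_T$. Hence $W_0(K_s,K_t)\subset K_{(1-\lambda)s+\lambda t}$. The claim follows from Theorem~\ref{thm-log} and the monotonicity of $c$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor-uniq}}]
In the plane the carrier $\gamma$ of $K$ is its boundary, and the outer normal maps $\mu_\gamma$ to the measure $h_K\,dS_K/(2c(K))$. Let $p_m\le p<0$, and suppose that $h_K^{1-p}dS_K=h_T^{1-p}dS_T$. Then
\[ \frac1{2c(K)}\int\Big(\frac{h_T}{h_K}\Big)^ph_K\,dS_K=\frac1{2c(K)}\int h_T\,dS_T=\frac{c(T)}{c(K)}. \]
Proposition~\ref{prop-mink} with $f=h_K$ gives $(c(T)/c(K))^{1/2}\le(c(T)/c(K))^{1/p}$, so $c(T)\le c(K)$. Exchanging the bodies shows that $c(T)=c(K)$, and so equality holds in the proposition. Since $m\ge3$, alternative (E1) applies. Thus $T$ is a dilate of $K$ with the same area, and $T=K$.

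Now let $p<p_m$ and $1\le a<1/\kappa$. By (\ref{eq-sides}), the measure $h^{1-p}dS$ of $P(a,1)$ gives the even and the odd normals masses whose ratio is
\[ G(a)=a^{1-p}\,\frac{1-\kappa a}{a-\kappa}. \]
We have $G(1)=1$ and $G'(1)=p_m-p>0$, while $G(a)\to0$ as $a\to1/\kappa$. So $G(a)=1$ for some $a>1$. For this $a$, the distinct bodies $P(a,1)$ and $P(1,a)$ have the same measure.
\end{proof}

\section{Proof of Lemma~\ref{tech}}\label{sec-lemma}

There are three steps. The first two reproduce the argument of~\cite{AK}, to make clear that the existence of a symmetric carrier requires no smoothness.

\medskip
\noindent{\bf First step:} A closed polygon $Y$ in $\C^n$ with edges $d_0,\dots,d_{m-1}$ satisfies
\begin{equation}\label{eq-wirt} \A(Y)\le\frac{\cot\alpha}4\sum_j|d_j|^2, \end{equation}
with equality if $d_j=w^jd_0$. To see this, write the $j$-th vertex as $\sum_{l=0}^{m-1}w^{jl}a_l$ with $a_l\in\C^n$. Then
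\[ \A(Y)=m\sum_{l=1}^{m-1}|a_l|^2\sin(l\alpha)\cos(l\alpha),\qquad\sum_j|d_j|^2=4m\sum_{l=1}^{m-1}|a_l|^2\sin^2(l\alpha), \]
and $\cot(l\alpha)\le\cot\alpha$ for $1\le l\le m-1$. If $d_j=w^jd_0$, only the term $l=1$ is present.

\medskip
\noindent{\bf Second step:} We prove (a). Let $z$ be a minimizer for $W$, parametrized on $[0,m]$ so that $h_W(\dot z)$ is constant. Let $Y$ be the polygon with vertices $z(0),\dots,z(m-1)$ and edges $d_j=z(j+1)-z(j)$. Let $A_j$ be the action of the arc $z|_{[j,j+1]}$ closed up by its chord. Then $\A(z)=\A(Y)+\sum_jA_j$.

Let $z^{(j)}$ be the $m$-symmetric loop whose velocity on $[0,1]$ is $\dot z(j+t)$. It consists of $m$ rotated copies of the $j$-th arc, with chords $d_j,wd_j,\dots,w^{m-1}d_j$. Hence $L_W(z^{(j)})=L_W(z)$, and by the equality case of (\ref{eq-wirt}),
\[ \A(z^{(j)})=mA_j+\frac{m\cot\alpha}4|d_j|^2. \]
By (\ref{eq-wirt}), the average of these $m$ actions is at least $\A(z)$. So some $z^{(j)}$ is a minimizer, and (\ref{eq-symcar}) provides an $m$-symmetric carrier.

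\medskip
\noindent{\bf Third step:} We prove (b). The body $W$ is the polar of the compact set $\Gamma=\{f=1\}$, whose convex hull contains the origin. Therefore $\{h_W\le1\}={\rm conv}\,\Gamma$. By Carath\'eodory's theorem, each point of this set has the form $\sum_{j=0}^{2n}\theta_jy_j$ with $y_j\in\Gamma$, $\theta_j\ge0$ and $\sum\theta_j=1$. The $\theta_j$ and $y_j$ can be chosen as Borel functions of the point, since a continuous surjection between compact metric spaces has a Borel right inverse.

Where $v(t)=0$, put $v_j(t)=0$. Elsewhere represent $v(t)/h_W(v(t))$ in this way, and put $v_j=h_W(v)\theta_jy_j$. These functions are bounded and measurable, their sum is $v$, and
\[ h_W(v)\le\sum_jh_W(v_j)\le\sum_jf(v_j)=h_W(v). \]
Since $h_W\le f$, we conclude that $h_W(v_j)=f(v_j)$ for each $j$. \hfill$\square$

\end{document}
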